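\documentclass[11pt,oneside]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}

\begin{document}
\title{Equal sums of fractional powers of integers and primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $s\ge2$ and $\varepsilon>0$. We prove that for every sufficiently large real $c$ the numbers $\lfloor p^c\rfloor$, with $p$ prime, have distinct sums of $s$ terms once $O(N^\varepsilon)$ of the primes up to $N$ are discarded. We also obtain an asymptotic formula for the $2s$-th moment of the exponential sum over $\lfloor n^c\rfloor$, with an essentially optimal error term. This carries the paucity theorem of Salberger and Wooley over to non-integer exponents, and it allows us to count the integers which are sums of $s$ such powers. The main tool is a bound for the near-solutions of $a_1x_1^c+\dots+a_nx_n^c=0$ at a polynomial precision which does not depend on $c$. Our threshold for $c$ is ineffective.
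\end{abstract}
\maketitle

\section{Introduction}

\subsection{Distinct sums of fractional powers}
A set of integers is called a $B_s$ set if no integer is a sum of $s$ of its elements in two ways, apart from the order of the summands. Our first theorem says that large fractional powers of primes come very close to having this property.

\begin{theorem}[The $B_s$ property of $(\lfloor p^c\rfloor)_{p\in\PP}$]\label{primes}
For all $s\ge2$ and $\varepsilon\in(0,1)$ there is $c_0=c_0(s,\varepsilon)$ with the following property. For every real $c\ge c_0$ there is a set $\mathcal E\subseteq\PP$ with $|\mathcal E\cap[1,N]|\lesssim N^\varepsilon$ such that
\[
\{\lfloor p^c\rfloor:\,p\in\PP\setminus\mathcal E\}\quad\text{is a $B_s$ set.}
\]
\end{theorem}

No Diophantine condition is imposed on $c$. The theorem is a special case of a statement about all integers, in which the multiples of the exceptional numbers are removed as well.

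\begin{theorem}[The $B_s$ property of $(\lfloor n^c\rfloor)_{n\in\N}$]\label{Bs}
For all $s\ge2$ and $\varepsilon\in(0,1)$ there is $c_0=c_0(s,\varepsilon)$ with the following property. For every real $c\ge c_0$ there is a set $\mathcal B\subseteq\N\setminus\{1\}$ with $|\mathcal B\cap[1,N]|\lesssim N^\varepsilon$ such that
\[
\{\lfloor n^c\rfloor:\,n\in\N\text{ has no divisor in }\mathcal B\}\quad\text{is a $B_s$ set.}
\]
The integers with no divisor in $\mathcal B$ have positive lower density.
\end{theorem}

Taking $\mathcal E=\mathcal B\cap\PP$ gives Theorem~\ref{primes}.

\subsection{Paucity and mean values}
Let $I_{s,c}(N)$ denote the number of solutions of
\begin{equation}\label{eq}
\lfloor x_1^c\rfloor+\dots+\lfloor x_s^c\rfloor=\lfloor x_{s+1}^c\rfloor+\dots+\lfloor x_{2s}^c\rfloor
\end{equation}
in positive integers not exceeding $N$. A solution is \emph{diagonal} if $(x_{s+1},\dots,x_{2s})$ is a permutation of $(x_1,\dots,x_s)$. For $c>1$ one expects that
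\begin{equation}\label{conj}
I_{s,c}(N)=\int_0^1\Big|\sum_{n\le N}e(\lfloor n^c\rfloor\xi)\Big|^{2s}d\xi\lesssim N^{\varepsilon}\big(N^s+N^{2s-c}\big),
\end{equation}
and that almost all solutions are diagonal when $c>s$. The second assertion is known as the paucity problem.

For integer exponents, Browning and Heath-Brown \cite{BHB} proved paucity for $s=3$ and large $c$. Salberger and Wooley \cite{SW} proved it for every $s$, as soon as $c$ exceeds an explicit bound of size $s^{O(s)}$. These arguments count rational points on an algebraic hypersurface. When $c\notin\N$, the solutions of \eqref{eq} only lie near a hypersurface, which is in general transcendental, and less is known. The bound \eqref{conj} holds for $s=2$ by the work of Robert and Sargos \cite{RS}. At the other end, Poulias \cite{Pou}, following Arkhipov and Zhitkov \cite{AZ}, proved the corresponding mean value estimate for $c>2$ and $2s\ge(\lfloor2c\rfloor+1)(\lfloor2c\rfloor+2)$; see also Bhargava \cite{Bha}. We know of no earlier proof of \eqref{conj}, or of paucity, for a prescribed non-integer $c$ and an $s$ with $3\le s\le c$. Our second result establishes both for every $s$ and all large $c$.

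\begin{theorem}[Paucity for real exponents]\label{pauc}
For all $s\ge2$ and $\varepsilon\in(0,1)$ there is $c_0=c_0(s,\varepsilon)$ such that the following hold for every real $c\ge c_0$ and every $N\ge2$.
\begin{itemize}
\item[i)] Equation \eqref{eq} has $O(N^{s-1+\varepsilon})$ non-diagonal solutions in positive integers up to $N$.
\item[ii)] It has $O(N^{s-2+\varepsilon})$ non-diagonal solutions in primes up to $N$.
\item[iii)] Uniformly in $m$, the equation $\lfloor x_1^c\rfloor+\dots+\lfloor x_s^c\rfloor=m$ has $O(N^\varepsilon)$ solutions in positive integers up to $N$.
\end{itemize}
In particular,
\[
I_{s,c}(N)=s!\,N^s+O(N^{s-1+\varepsilon}),\qquad
\int_0^1\Big|\sum_{p\le N}e(\lfloor p^c\rfloor\xi)\Big|^{2s}d\xi=s!\,\pi(N)^s+O\big(\pi(N)^{s-1}\big).
\]
\end{theorem}

The exponent $s-1$ in i) cannot be lowered, however large $c_0$ is taken; see Remark~\ref{sharp}. By the Cauchy--Schwarz inequality, iii) also gives the restriction estimate
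\[
\Big\|\sum_{n\le N}b_ne(\lfloor n^c\rfloor\xi)\Big\|_{L^{2s}_{d\xi}([0,1])}\lesssim N^{\varepsilon/(2s)}\Big(\sum_{n\le N}|b_n|^2\Big)^{1/2}.
\]

All of these results rest on one counting statement, for which we need a definition.

\begin{definition}[Nondegenerate near-solutions]
Let $n\ge2$, $\mathbf a\in(\R\setminus\{0\})^n$, $c\in\R$, $N\ge2$ and $\lambda,\mu>0$. Put $\mathcal M(\mathbf x)=\max_i|a_i|x_i^c$. We write $\mathcal S(\mathbf a,c,N;\lambda,\mu)$ for the set of all $\mathbf x\in\N^n\cap[1,N]^n$ such that
\[
\Big|\sum_{i=1}^na_ix_i^c\Big|\le N^{-\lambda}\mathcal M(\mathbf x)
\qquad\text{and}\qquad
\Big|\sum_{i\in I}a_ix_i^c\Big|\ge N^{-\mu}\mathcal M(\mathbf x)\quad\text{for all }\emptyset\ne I\subsetneq\{1,\dots,n\}.
\]
We also write $\Q_\lambda$ for the finite set of fractions $u/v$ with $|u|\le\lambda$ and $1\le v\le\lambda$.
\end{definition}

\begin{proposition}\label{key}
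Let $n\ge2$ and $\mu,\varepsilon>0$. There is $\lambda=\lambda(n,\mu,\varepsilon)$ such that for every $c\in\R\setminus\Q_\lambda$ the set $\mathcal S(\mathbf a,c,N;\lambda,\mu)$ is covered by at most $CN^\varepsilon$ lines through the origin. The constant $C=C(n,\mu,\varepsilon,c)$ does not depend on $\mathbf a$ or $N$.
\end{proposition}

Two earlier works are close to this statement. Harrison \cite{Har} treats exact additive relations among the real numbers $x^c$, for irrational $c$, by combining a version of the Pila--Wilkie theorem \cite{PW} with functional transcendence. Habegger \cite{Hab} counts rational points of height at most $N$ within $N^{-\lambda}$ of a set definable in a polynomially bounded o-minimal structure. His exponent $\lambda$ depends on the set, and the family of all power functions is not definable in such a structure. Equation \eqref{eq} supplies a relative precision of only $N^{-c}$, so we need $\lambda<c$. For this reason it is essential that $\lambda$ in Proposition~\ref{key} is chosen before $c$.

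\subsection{A Waring-type problem with few summands}
As an application we count the integers represented in Waring's problem, and in the Waring--Goldbach problem, when the exponent is large compared with the number of summands. Let $W_{s,c}(X)$ be the number of integers $m\le X$ of the form $\lfloor x_1^c\rfloor+\dots+\lfloor x_s^c\rfloor$ with $x_i\in\N$. Let $W^{\PP}_{s,c}(X)$ be the same quantity with $x_i\in\PP$.

\begin{theorem}\label{waring}
Let $s\ge2$ and $\varepsilon\in(0,1)$, and let $c\ge c_0(s,\varepsilon)$ be as in Theorem~\ref{pauc}. Then, as $X\to\infty$,
\[
W_{s,c}(X)=\frac{\Gamma(1+1/c)^s}{s!\,\Gamma(1+s/c)}X^{s/c}+O\big(X^{(s-1+\varepsilon)/c}\big),\qquad
W^{\PP}_{s,c}(X)\sim\frac{\Gamma(1/c)^s}{s!\,\Gamma(1+s/c)}\,\frac{X^{s/c}}{\log^sX}.
\]
\end{theorem}

\subsection{Strategy of the proofs}
A solution of \eqref{eq} may involve variables of very different sizes, and its subsums may be small to very different degrees. We fix an increasing sequence of precisions, one for each possible number of terms. From a given solution we then extract a shortest small subsum containing the largest variable. Such a subsum is automatically nondegenerate, so Proposition~\ref{key} applies to it. Since the proposition is uniform in the coefficients, we may move this subsum into a constant term and repeat.

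To prove Proposition~\ref{key} we sort the directions of the solutions into $O(N^\varepsilon)$ small cells, and show that each cell contains a bounded number of them. If this failed for every $\lambda$, a limit of counterexamples would give infinitely many points over Robinson's asymptotic field \cite{LR}. In this field quantities of superpolynomial decay become zero, so the near-solutions become exact solutions. Moreover, the exponents converge to an element of the field which is not a rational number, even if each of them is a large integer.

The determinant method of Bombieri and Pila \cite{BP} then shows that the limiting equation holds along an algebraic variety of positive dimension. Here Weierstrass division takes the place of smooth parametrization, as it does in the complex setting in the work of Binyamini and Novikov \cite{BN}. For the determinant method over valued fields see also \cite{CCL}. A classical argument from differential algebra, of the kind found in \cite{Ax,Kol}, finally produces a vanishing subsum, and this contradicts nondegeneracy.

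Section~\ref{sec2} deduces Theorems~\ref{Bs} and \ref{pauc} from Proposition~\ref{key}. Section~\ref{sec3} proves the proposition, and Section~\ref{sec4} contains the proof of Theorem~\ref{waring}.

\subsection{Remarks on the range of exponents}
Paucity is expected for every $c>s$, and we do not reach this range. Because of the limiting argument, our proof gives no explicit value of $c_0$. For integer exponents it therefore does not improve the threshold of \cite{SW}. The exponent $\varepsilon$ is fixed before $c$, so we also do not claim that iii) holds with every $\varepsilon>0$ for one given $c$. The asymptotic formula $I_{s,c}(N)\sim s!\,N^s$, and hence \eqref{conj}, holds for all $c\ge c_0(s,1/2)$.

\subsection{Notation}
We write $e(x)=\exp(2\pi ix)$ and $[N]=\N\cap[1,N]$. The letter $p$ denotes a prime, $\PP$ is the set of primes, and $\pi(N)=|\PP\cap[N]|$. Both $A\lesssim B$ and $A=O(B)$ mean that $|A|\le CB$. The constant may depend on $s,n,\mu,\varepsilon$ and $c$, but never on $N$, $X$ or the coefficients $\mathbf a$. A \emph{line} is always a line through the origin.

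\section{Minimal relations and paucity}\label{sec2}
In this section we assume Proposition~\ref{key}. Fix $s\ge2$ and $\varepsilon\in(0,1)$, and put $\delta=\varepsilon/(2s)$. Define $\lambda_1=2$ and
\begin{equation}\label{lambdas}
\lambda_n=1+\max\big\{\lambda_{n-1},\,\lambda(n,\lambda_{n-1}+1,\delta)\big\}\qquad(2\le n\le2s+1).
\end{equation}
Let $c_0=\lambda_{2s+1}+s$ and fix $c\ge c_0$. Then $c$ lies in none of the exceptional sets $\Q_\lambda$ which arise from \eqref{lambdas}, and
\begin{equation}\label{room}
s\le x^{c-\lambda_n}\qquad\text{for all }x\ge2\text{ and }n\le2s+1.
\end{equation}

\begin{definition}
A \emph{relation} of length $n\le2s+1$ is a pair $(\mathbf a,\mathbf x)\in\R^n\times\N^n$ such that
\[
x_1=\max_ix_i,\qquad|a_1|\ge1,\qquad\max_i|a_i|x_i^c\le3s\,x_1^c,\qquad\Big|\sum_{i=1}^na_ix_i^c\Big|\le x_1^{c-\lambda_n}.
\]
It is \emph{minimal} if no shorter relation can be obtained from it by deleting terms other than the first.
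\end{definition}

Every relation can be reduced to a minimal one by such deletions. A relation with $x_1\ge2$ has length at least two.

\begin{lemma}\label{minimal}
Let $n\le2s+1$ and $\mathbf a\in\R^n$. The vectors $\mathbf x\in[N]^n$ for which $(\mathbf a,\mathbf x)$ is a minimal relation lie on $O(N^\delta)$ lines, uniformly in $\mathbf a$.
\end{lemma}
\begin{proof}
There are $O(1)$ vectors with $x_1<\max\{6s,2^{\lambda_n}\}$, so we consider the others. For these $n\ge2$. If $I\subsetneq[n]$ contains $1$, minimality gives
\[
\Big|\sum_{i\in I}a_ix_i^c\Big|>x_1^{c-\lambda_{|I|}}\ge x_1^{c-\lambda_{n-1}}.
\]
If $I\neq\emptyset$ does not contain $1$, we apply this to the complement of $I$ and obtain
\[
\Big|\sum_{i\in I}a_ix_i^c\Big|\ge x_1^{c-\lambda_{n-1}}-x_1^{c-\lambda_n}\ge\tfrac12x_1^{c-\lambda_{n-1}}.
\]
In particular no $a_i$ is zero. Let $R$ be the power of two with $x_1\le R<2x_1$. We have $x_1^c\le\mathcal M(\mathbf x)\le3s\,x_1^c$, and the lower bound on $x_1$ gives
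\[
x_1^{c-\lambda_n}\le R^{-(\lambda_n-1)}\mathcal M(\mathbf x),\qquad
\tfrac12x_1^{c-\lambda_{n-1}}\ge R^{-(\lambda_{n-1}+1)}\mathcal M(\mathbf x).
\]
Hence $\mathbf x\in\mathcal S(\mathbf a,c,R;\lambda_n-1,\lambda_{n-1}+1)$. By \eqref{lambdas} and Proposition~\ref{key}, this set lies on $O(R^\delta)$ lines. We finish by summing over the powers of two $R<2N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Bs}]
Call a relation \emph{integral} if its entries $x_i$ are distinct, $x_1\ge2$, and its coefficients are nonzero integers of absolute value at most $s$. Let $\mathcal B$ be the set of first entries of the minimal integral relations with $\gcd(x_1,\dots,x_n)=1$. Then $1\notin\mathcal B$. A line contains at most one primitive vector of $\N^n$, and there are $O(1)$ coefficient vectors. Lemma~\ref{minimal} therefore gives $|\mathcal B\cap[N]|\lesssim N^\delta$.

We claim that the first entry of every integral relation has a divisor in $\mathcal B$. We argue by induction on $x_1$, and we may assume that the relation is minimal. Let $g=\gcd(x_1,\dots,x_n)$. If $g=1$, then $x_1\in\mathcal B$. Otherwise
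\[
\Big|\sum_{i=1}^na_i(x_i/g)^c\Big|\le(x_1/g)^cx_1^{-\lambda_n}\le(x_1/g)^{c-\lambda_n}.
\]
Also $x_1/g\ge2$, because $n\ge2$ and the entries are distinct. Thus $(\mathbf a,\mathbf x/g)$ is an integral relation, and the claim follows from the inductive hypothesis.

Now take a non-diagonal solution of \eqref{eq}. Collecting equal terms and relabelling, we get
\[
\sum_{i=1}^na_i\lfloor x_i^c\rfloor=0,\qquad x_1>\dots>x_n,\quad0<|a_i|\le s,\quad2\le n\le2s.
\]
Then $|\sum_ia_ix_i^c|\le s$, so this is an integral relation by \eqref{room}. Hence one of the variables has a divisor in $\mathcal B$, which proves the $B_s$ property.

Finally, the integers with no prime factor up to $z$ have density $\gtrsim1/\log z$ by Mertens' theorem, and they have no divisor in $\mathcal B\cap[z]$. The multiples of the remaining elements of $\mathcal B$ have upper density at most $\sum_{b\in\mathcal B,\,b>z}b^{-1}\lesssim z^{\delta-1}$. Taking $z$ large gives the last assertion.
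\end{proof}

\begin{proof}[Proof of Theorem~\ref{pauc}]
The solutions counted in the three parts of the theorem all satisfy an inequality
\begin{equation}\label{signed}
\Big|\sum_{i=1}^k\sigma_ix_i^c-b\Big|\le s,\qquad\mathbf x\in[N]^k,
\end{equation}
where $k\le2s$, the signs $\sigma_i=\pm1$ and the number $b\in\R$ are fixed.

\smallskip
\noindent\textbf{Step 1: Splitting a solution into blocks.}
Given a solution of \eqref{signed}, we remove blocks of indices from $[k]$ one after another. Let $I\ne\emptyset$ be the set of remaining indices, and put
\[
b_I=b-\sum_{i\notin I}\sigma_ix_i^c,\qquad M=\max_{i\in I}x_i.
\]
If $M=1$, we take $I$ as the last block and call it \emph{rigid}. If $M\ge2$, list the terms $(\sigma_i,x_i)$, $i\in I$, with a largest variable first, and append the constant term $(-b_I,1)$. We have $|b_I|\le2sM^c+s\le3sM^c$, so by \eqref{room} this list is a relation. Reduce it to a minimal relation, and let the next block $J$ consist of the indices in $I$ which survive. We call $J$ \emph{rigid} if the constant term survives, and \emph{free} otherwise.

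The ordered list of blocks, together with their types and their internal orders, has $O(1)$ possibilities. We count the solutions for each possibility separately.

\smallskip
\noindent\textbf{Step 2: Cancelling pairs.}
A free block has at least two elements. If it has exactly two, its variables $M\ge x$ satisfy
\[
|M^c\pm x^c|\le M^{c-\lambda_2}<M^{c-1}\le M^c-(M-1)^c.
\]
So the variables are equal and their signs are opposite. We call such a block a \emph{cancelling pair}. Conversely, suppose that all variables of a free block are equal. Its signs then sum to zero, so some term cancels the first one exactly. By minimality the block is a cancelling pair.

\smallskip
\noindent\textbf{Step 3: The number of choices for a block.}
Once the variables in the earlier blocks are chosen, $b_I$ is determined, and so is the coefficient vector of the next minimal relation. We apply Lemma~\ref{minimal} to this vector.

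A line contains at most one point with last coordinate $1$, so a rigid block admits $O(N^\delta)$ choices of its variables. A free block admits $O(N^{1+\delta})$ choices. If the variables are prime, a free block which is not a cancelling pair admits only $O(N^\delta)$ choices. Indeed, suppose that $(p_i)$ and $(q_i)$ are different proportional vectors of primes. Then all $p_i/q_i$ are the same fraction in lowest terms, so both vectors are constant, and Step~2 excludes this case.

\smallskip
\noindent\textbf{Step 4: Conclusion.}
There are at most $2s$ blocks and $2s\delta=\varepsilon$. So there are $O(N^{f+\varepsilon})$ solutions with $f$ free blocks, and $O(N^{f+\varepsilon})$ solutions in primes with $f$ cancelling pairs.

For i) we have $k=2s$ and hence $f\le s$. If $f=s$, all blocks are cancelling pairs and the solution is diagonal. For ii), suppose that there are at least $s-1$ cancelling pairs. After removing $s-1$ of them, the last two variables satisfy $|x^c-y^c|\le s<2^{c-1}$. They are therefore equal, and the solution is again diagonal. In iii) all signs are positive, so there is no free block.

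A set with $A$ elements gives $s!\,A^s+O(A^{s-1})$ diagonal solutions. The two moment formulas now follow from i) and ii) by orthogonality.
\end{proof}

\begin{remark}\label{sharp}
There are arbitrarily large $c$ for which \eqref{eq} has $\gtrsim N^{s-1}$ non-diagonal solutions for all large $N$. Given $c_1$, take an integer $m\ge3$ so large that $(m+1)^t+1-m^t-(m-1)^t$ is negative at $t=c_1$. This function is positive for large $t$, so it has a zero $c>c_1$. Put $\mathbf v=((m+1)^c,1,m^c,(m-1)^c)$.

If $c\in\N$, every multiple $l(m+1,1,m,m-1)$ solves \eqref{eq} with $s=2$. If $c\notin\N$, the sequence $(\beta l^c)_{l\in\N}$ is uniformly distributed modulo one for each real $\beta\ne0$; see \cite[Chapter~1]{KN}. By Weyl's criterion, $l^c\mathbf v$ is then equidistributed in the closure of $\R\mathbf v$ in $(\R/\Z)^4$. This group meets the open cube $(0,1/4)^4$. So for a set of $l$ of positive lower density all four fractional parts are below $1/4$, and these $l$ again give solutions. In both cases we append $s-2$ pairs of equal variables.
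\end{remark}

\section{Counting nondegenerate near-solutions}\label{sec3}
We derive Proposition~\ref{key} from the following local statement.

\begin{lemma}[Solutions in one cell]\label{cell}
Let $n\ge2$ and $\mu,\eta>0$. There is $\lambda\in\N$ such that the following holds for every $c\in\R\setminus\Q_\lambda$, every $N\ge N_0(n,\mu,\eta,c)$ and every $\mathbf w\in[-1,1]^n$. There are fewer than $\lambda$ vectors $\mathbf z\in\Q^n$ which have a common denominator at most $N^n$ and satisfy $z_n=0$, $\max_i|z_i|\le N^{-\eta}$ and
\begin{equation}\label{local}
\Big|\sum_{i=1}^nw_i(1+z_i)^c\Big|\le2N^{-\lambda},\qquad
\Big|\sum_{i\in I}w_i(1+z_i)^c\Big|\ge\tfrac12N^{-\mu}\quad\text{for all }\emptyset\ne I\subsetneq[n].
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{key} assuming Lemma~\ref{cell}]
Apply the lemma with $\eta=\varepsilon/n$. We may assume that $N$ is large in terms of $n,\mu,\varepsilon,c$. Divide $[-\log N,\log N]^{n-1}$ into $O(N^\varepsilon)$ cubes of side at most $N^{-\eta}/2$. Sort the elements $\mathbf x$ of $\mathcal S(\mathbf a,c,N;\lambda,\mu)$ according to the cube containing $(\log(x_i/x_n))_{i<n}$.

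Fix an element $\mathbf y$ of one class, and for $\mathbf x$ in the same class put
\[
1+z_i=\frac{x_iy_n}{x_ny_i},\qquad w_i=\frac{a_iy_i^c}{\mathcal M(\mathbf y)}.
\]
Then $z_n=0$ and $|z_i|\le N^{-\eta}$, and $x_ny_1\cdots y_{n-1}\le N^n$ is a common denominator. We have $a_ix_i^c=\kappa w_i(1+z_i)^c$ with $\kappa>0$ independent of $i$. Since $\max_i|w_i|=1$ and $(1+z_i)^c\in[1/2,2]$, it follows that $\kappa/2\le\mathcal M(\mathbf x)\le2\kappa$. Hence \eqref{local} holds. The vector $\mathbf z$ determines the line through $\mathbf x$, so each class lies on fewer than $\lambda$ lines.
\end{proof}

\subsection{The asymptotic field}
Let $N_j\to\infty$ be real numbers greater than $1$, and let $\mathcal U$ be a nonprincipal ultrafilter on $\N$. For a complex sequence $z=(z_j)$ put
\[
\|z\|=\lim_{j\to\mathcal U}|z_j|^{1/\log N_j}\in[0,\infty].
\]
The sequences with $\|z\|<\infty$ form a ring, on which $\|zw\|=\|z\|\|w\|$ and $\|z+w\|\le\max\{\|z\|,\|w\|\}$. Its quotient by the ideal $\{\|z\|=0\}$ is a field with a non-Archimedean absolute value. Let $K$ be the completion of an algebraic closure of the completion of this field. Then $K$ is complete and algebraically closed, and every nonzero integer has absolute value $1$ in $K$. We use the maximum norm on $K^m$.

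For $B>0$, we call a point of $K^m$ \emph{$B$-rational} if it is represented by a sequence of vectors in $q_j^{-1}\Z^m$, where the $q_j$ are integers with $1\le q_j\le N_j^B$. We will use the following evident bound:
\begin{equation}\label{liouville}
\text{a nonzero $B$-rational element $z\in K$ satisfies }\|z\|\ge\exp(-B).
\end{equation}

The Tate algebra $T_m$ consists of the power series in $Z_1,\dots,Z_m$ over $K$ whose coefficients tend to zero. It is a Banach algebra under the maximum of the absolute values of the coefficients. We need two standard facts about it, for which we refer to \cite[Section~2.2]{Bos}.
\begin{itemize}
\item[(T1)] $T_m$ is a Noetherian factorial domain, and all its maximal ideals have height $m$. If $\|P\|\le1$, the series vanishing at $P$ form a maximal ideal $\mathfrak m_P$, and the completion of $T_m$ at $\mathfrak m_P$ is $K[[Z-P]]$.
\item[(T2)] (Noether normalization.) For every proper ideal $\mathfrak a\subset T_m$ there are $d\ge0$ and polynomials $Y_1,\dots,Y_d\in\Z[Z_1,\dots,Z_m]$ without constant term such that the map $T_d\to T_m/\mathfrak a$, $g\mapsto g(Y_1,\dots,Y_d)$, is injective and finite.
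\end{itemize}
The shape of the $Y_i$ in (T2) comes from the usual proof. If $\mathfrak a\ne0$, a substitution $Z_i\mapsto Z_i+Z_m^{\alpha_i}$ for $i<m$, with $\alpha_i\ge1$, makes a nonzero element of $\mathfrak a$ distinguished in $Z_m$. Weierstrass division then shows that $T_m/\mathfrak a$ is finite over $T_{m-1}$, and one repeats the step with the kernel of $T_{m-1}\to T_m/\mathfrak a$. These substitutions and their inverses have integer coefficients and fix the origin.

\subsection{From rational points to an algebraic variety}
We write $\widehat{\mathcal O}_{V,P}$ for the completed local ring of a variety $V\subseteq K^m$ at a point $P$. It is the quotient of $K[[Z-P]]$ by the ideal generated by the polynomials vanishing on $V$.

\begin{lemma}\label{alg}
Let $B>0$ and $\sigma\in(0,1)$. Let $\Sigma\subset K^m$ be an infinite set of $B$-rational points of norm at most $\sigma$, and let $F\in T_m$ vanish on $\Sigma$. Then there are an irreducible algebraic variety $V\subseteq K^m$ of positive dimension and a point $P\in\Sigma\cap V$ such that $F$ has image zero in $\widehat{\mathcal O}_{V,P}$.
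\end{lemma}
\begin{proof}
The Zariski closure of $\Sigma$ has an irreducible component $V$ of dimension $r\ge1$. The points of $\Sigma$ which are smooth points of $V$ are Zariski dense in $V$, and we discard all other points. Let $\mathfrak a\subset T_m$ be the ideal of series vanishing on $\Sigma$. It is proper, closed and radical, and it contains $F$. Take $d$ and $Y=(Y_1,\dots,Y_d)$ from (T2).

\smallskip
\noindent\textbf{Step 1: Approximation by a space of small dimension.}
Choose $b_1,\dots,b_L\in T_m$ of norm at most $1$ which generate $T_m/\mathfrak a$ as a $T_d$-module. By the open mapping theorem there is $C\ge1$ such that every $g\in T_m$ with $\|g\|\le1$ can be written as
\[
g\equiv\sum_{l=1}^Lb_l\,g_l(Y)\pmod{\mathfrak a},\qquad g_l\in T_d,\quad\|g_l\|\le C.
\]
Each $Y_i$ has integer coefficients and no constant term, so $\|Y_i(P)\|\le\sigma$ for $P\in\Sigma$. Given $M\in\N$, truncate each $g_l$ to its terms of total degree less than $M$. This writes $g$, as a function on $\Sigma$, in the form $g^\flat+g^\sharp$, where
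\begin{equation}\label{split}
\sup_\Sigma\|g^\flat\|\le C,\qquad\sup_\Sigma\|g^\sharp\|\le C\sigma^M.
\end{equation}
Moreover, $g^\flat$ lies in a vector space of dimension at most $LM^d$ which does not depend on $g$.

\smallskip
\noindent\textbf{Step 2: A determinant.}
We show that $d\ge r$. Some $r$ of the coordinates are algebraically independent on $V$. Let $g_1,\dots,g_H$, with $H=\binom{D+r}{r}$, be the monomials of degree at most $D$ in these coordinates. They are linearly independent on the dense subset $\Sigma$. So there are $P_1,\dots,P_H\in\Sigma$ such that
\[
\Delta=\det\big(g_a(P_b)\big)_{a,b\in[H]}\ne0.
\]
Clearing the denominators in each column shows that $\Delta$ is $BDH$-rational. By \eqref{liouville}, $\|\Delta\|\ge\exp(-BDH)$.

For an upper bound, split each row as in \eqref{split} and expand by multilinearity. A term with more than $LM^d$ rows of the first kind vanishes. If $LM^d\le H/2$, the ultrametric inequality therefore gives
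\[
\|\Delta\|\le C^H\sigma^{MH/2}.
\]
Fix $A\in\N$ with $\sigma^{A/2}\le\exp(-B-1)$ and take $M=AD$. If $d<r$, then $LM^d\le H/2$ for all large $D$. The two bounds for $\|\Delta\|$ then yield $\exp(D)\le C$, which is false for large $D$. Hence $d\ge r$.

\smallskip
\noindent\textbf{Step 3: Comparing local rings.}
Write $\mathfrak a$ as the intersection of its finitely many minimal primes. Since $T_d$ is a domain and injects into $T_m/\mathfrak a$, it injects into $T_m/\mathfrak p$ for one of these primes $\mathfrak p$. There is $P\in\Sigma$ with $\mathfrak p\subseteq\mathfrak m_P$. Otherwise every $\mathfrak m_P$, $P\in\Sigma$, would contain one of the other minimal primes. The intersection of those primes would then lie in $\mathfrak a\subseteq\mathfrak p$, which is impossible.

The extension $T_d\subseteq T_m/\mathfrak p$ is a finite extension of domains, and $T_d$ is integrally closed. By the going-down theorem and (T1), the ideal $\mathfrak m_P/\mathfrak p$ has height $d$. The completed local ring $K[[Z-P]]/\mathfrak pK[[Z-P]]$ thus has dimension $d\ge r$. It is a quotient of $\widehat{\mathcal O}_{V,P}$, because $\mathfrak p$ contains all polynomials vanishing on $V$.

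Since $P$ is a smooth point, $\widehat{\mathcal O}_{V,P}$ is a domain of dimension $r$, and each of its proper quotients has smaller dimension. The two rings therefore coincide. As $F\in\mathfrak p$, the lemma follows.
\end{proof}

\subsection{Linear independence of powers on a curve}
Let $\mathcal K$ be the function field of a smooth irreducible projective curve over $K$. Let $u\in\mathcal K$ be a uniformizer at a point of the curve, so that $\mathcal K\subset K((u))$. Differentiation with respect to $u$ preserves $\mathcal K$, since $\mathcal K$ is algebraic over $K(u)$ and the characteristic is zero.

\begin{lemma}\label{indep}
Let $\gamma\in K\setminus\Q$ and $t_1,\dots,t_k\in\mathcal K\setminus\{0\}$, where no quotient $t_i/t_l$ with $i\ne l$ is constant. Let $y_1,\dots,y_k$ be nonzero elements of $K((u))$ with $y_i'/y_i=\gamma\,t_i'/t_i$. Then $y_1,\dots,y_k$ are linearly independent over $\mathcal K$.
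\end{lemma}
\begin{proof}
Otherwise take a shortest linear dependence. After relabelling it reads $\sum_{i\le h}g_iy_i=0$, where $h\ge2$, $g_1=1$ and all $g_i\in\mathcal K$ are nonzero. Differentiating and subtracting $\gamma t_1'/t_1$ times the original dependence gives
\[
\sum_{i=2}^h\Big(g_i'+\gamma g_i\frac{t_i'}{t_i}-\gamma g_i\frac{t_1'}{t_1}\Big)y_i=0.
\]
All coefficients here must vanish. With $\tau=t_1/t_2$ we obtain the identity of differentials $dg_2/g_2=\gamma\,d\tau/\tau$. The nonconstant function $\tau$ has a zero $Q$ on the curve. Taking residues at $Q$ gives $\operatorname{ord}_Qg_2=\gamma\operatorname{ord}_Q\tau$, contrary to $\gamma\notin\Q$.
\end{proof}

\subsection{Passing to the limit}
\begin{proof}[Proof of Lemma~\ref{cell}]
Suppose that the assertion fails with $\lambda=j$ for every $j\in\N$. Then there is $c_j\notin\Q_j$ which admits counterexamples for arbitrarily large $N$. Choose such an $N=N_j\ge j+2$ with
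\[
|c_j|\le\log N_j\qquad\text{and}\qquad|c_j-\rho|\ge1/\log N_j\quad\text{for all }\rho\in\Q_j.
\]
Let $\mathbf w_j$ be the coefficient vector of this counterexample, and let $\mathbf z_j^{(1)},\dots,\mathbf z_j^{(j)}$ be distinct vectors with the properties in the lemma. Form the field $K$ from the sequence $(N_j)$.

\smallskip
\noindent\textbf{Step 1: The limiting data.}
The sequence $(c_j)$ defines $\gamma\in K$ with $\|\gamma\|\le1$. For each $\rho\in\Q$ we have $\|\gamma-\rho\|\ge1$, so $\gamma\notin\Q$. The sequence $(\mathbf w_j)$ defines $\mathbf w\in K^n$. For each $l\in\N$ the sequence $(\mathbf z_j^{(l)})_{j\ge l}$ defines an $n$-rational point $\mathbf z^{(l)}\in K^n$ of norm at most $\exp(-\eta)$, with last coordinate zero. These points are distinct, since two distinct vectors with denominators at most $N_j^n$ differ by at least $N_j^{-2n}$ in some coordinate.

\smallskip
\noindent\textbf{Step 2: The limiting equation.}
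The coefficients of the binomial series $E(z)=\sum_{k\ge0}\binom\gamma kz^k$ have absolute value at most $1$. Fix $M\in\N$. For all large $j$ and all real $z$ with $|z|\le N_j^{-\eta}$, Taylor's theorem gives
\[
\Big|(1+z)^{c_j}-\sum_{k<M}\binom{c_j}kz^k\Big|\le2(M+\log N_j)^MN_j^{-\eta M}.
\]
The right side defines an element of $K$ of absolute value $\exp(-\eta M)$, and $M$ is arbitrary. So if $z\in K$ is represented by a real sequence with $|z_j|\le N_j^{-\eta}$, then $E(z)$ is represented by $((1+z_j)^{c_j})_j$. The sequence $(2N_j^{-j})$ represents zero, whereas $(\frac12N_j^{-\mu})$ does not. Thus \eqref{local} becomes
\begin{equation}\label{limit}
\sum_{i=1}^nw_iE\big(z_i^{(l)}\big)=0,\qquad
\sum_{i\in I}w_iE\big(z_i^{(l)}\big)\ne0\quad\text{for all }l\in\N\text{ and }\emptyset\ne I\subsetneq[n].
\end{equation}

\smallskip
\noindent\textbf{Step 3: An identity along a curve.}
Let $m=n-1$, and let $\Theta\in K$ be represented by the integers $\lceil N_j^{\eta/2}\rceil$, so that $\|\Theta\|=\exp(\eta/2)$. The points $\Theta(z_1^{(l)},\dots,z_m^{(l)})$ form an infinite set $\Sigma$ of $n$-rational points of norm at most $\exp(-\eta/2)$. With the convention $Z_n=0$, the series
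\[
F(Z)=\sum_{i=1}^nw_iE(Z_i/\Theta)
\]
belongs to $T_m$, and it vanishes on $\Sigma$ by \eqref{limit}.

Take $V$ and $P$ from Lemma~\ref{alg}, and choose an irreducible algebraic curve in $V$ through $P$. Let $\mathcal K$ be its function field, and let $u$ be a uniformizer at a point above $P$ on its smooth projective model. This gives a homomorphism $\widehat{\mathcal O}_{V,P}\to K[[u]]$. The coordinates map to elements $Z_i(u)\in\mathcal K$ which are not all constant and which satisfy $Z(0)=P$.

Put $t_i=\Theta+Z_i(u)$, and let $y_i\in K[[u]]$ be the image of $E(Z_i/\Theta)$. Both are nonzero at $u=0$. The identity $(1+z)E'(z)=\gamma E(z)$ and Lemma~\ref{alg} give
\[
\frac{y_i'}{y_i}=\gamma\frac{t_i'}{t_i}\quad(i\in[n]),\qquad\sum_{i=1}^nw_iy_i=0.
\]

\smallskip
\noindent\textbf{Step 4: A vanishing subsum.}
Call two indices equivalent if the quotient of the corresponding $t_i$ is constant. There are at least two classes, because $t_n=\Theta$ is constant and some other $t_i$ is not. Within one class the $y_i$ have the same logarithmic derivative, so they are constant multiples of one another. By Lemma~\ref{indep}, representatives of the different classes are linearly independent. Hence $\sum_{i\in I}w_iy_i=0$ for each class $I$. Setting $u=0$ contradicts the second part of \eqref{limit}.
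\end{proof}

\section{Application to the Waring-type problem}\label{sec4}
\begin{proof}[Proof of Theorem~\ref{waring}]
Put $N=(X+1)^{1/c}$, and let $\mathcal T$ be the set of $\mathbf x\in\N^s$ with $\sum_i\lfloor x_i^c\rfloor\le X$. Then $\mathcal T\subseteq[N]^s$. By Dirichlet's integral, the convex body
\[
\Omega=\Big\{\mathbf t\in[0,\infty)^s:\,\sum_{i=1}^st_i^c\le1\Big\}\qquad\text{has volume}\qquad v=\frac{\Gamma(1+1/c)^s}{\Gamma(1+s/c)}.
\]
The set $\mathcal T$ contains $\N^s\cap X^{1/c}\Omega$ and is contained in $\N^s\cap(X+s)^{1/c}\Omega$. Therefore
\[
|\mathcal T|=vX^{s/c}+O(N^{s-1}).
\]

Remove from $\mathcal T$ the $O(N^{s-1})$ vectors with a repeated coordinate. Remove also every vector whose sum $\sum_i\lfloor x_i^c\rfloor$ is attained by a vector of $\mathcal T$ other than its permutations. By Theorem~\ref{pauc}~i) there are $O(N^{s-1+\varepsilon})$ of these. Each integer represented by a remaining vector is represented by exactly $s!$ of them. It follows that
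\[
W_{s,c}(X)=\frac{|\mathcal T|}{s!}+O(N^{s-1+\varepsilon}),
\]
which is the first formula.

By the prime number theorem, the measures $N^{-1}\log N\sum_{p\le N}\delta_{p/N}$ converge weakly to Lebesgue measure on $[0,1]$. The boundary of $\Omega$ has measure zero, so
\[
|\mathcal T\cap\PP^s|\sim v\Big(\frac N{\log N}\Big)^s\sim\frac{\Gamma(1/c)^s}{\Gamma(1+s/c)}\,\frac{X^{s/c}}{\log^sX}.
\]
We now perform the same two removals inside $\mathcal T\cap\PP^s$. By Theorem~\ref{pauc}~ii) they affect $O(N^{s-1})$ vectors. Dividing by $s!$ gives the second formula.
\end{proof}

\end{document}
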